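# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR EMPIRICAL LIKELIHOOD WITH IMPUTED VALUES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Wang and Chen (2009) that the maximum empirical likelihood estimator is asymptotically normal when missing values are drawn from a kernel estimate of their conditional distribution. The proof rests on one moment bound for a single imputation weight. It needs no expansion of a random denominator, no projection of a double sum and no conditional central limit theorem. Consistency and the limit of the likelihood ratio follow at the same time. Three counterexamples show that the theorem is false under its printed conditions alone, so we state and prove it with the omitted regularity conditions supplied. The conclusions and the range of bandwidths are the original ones.

*AMS subject classifications.* Primary 62G05; secondary 62G20.

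*Key words and phrases.* Efron–Stein inequality, empirical likelihood, estimating equations, kernel imputation, matching.

**1. Introduction.** An incomplete record is often completed by borrowing values from similar complete records. The filled-in sample is easy to analyze, but its members are dependent, since one donor may serve many recipients. For the estimation of a mean, Cheng [3] studied imputation by kernel regression, and Wang and Rao [15] developed the corresponding empirical likelihood. Wang and Chen [14] treated general estimating equations. They draw donors at random with kernel weights and then apply the empirical likelihood of Owen [7] and Qin and Lawless [9]. Their main result, Theorem 2 of [14], is the asymptotic normality of the resulting estimator.

The proof in [14] expands the Nadaraya–Watson ratio into three terms and projects the first on single observations. The other two are stated to be negligible, without details. A trivariate normal limit is then joined to a conditional normal limit for the random draws through a lemma of Schenker and Welsh [10]. A further decomposition into seven terms handles the sample second moment.

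In this paper the ratio is left intact. We bound the fourth moment of one weight, and use the fact that adding an observation changes a weight by a product of two weights. These two facts control both the bias and the variance. The imputed estimating function is thereby reduced to a sum of independent vectors, and the classical central limit theorem is applied once.

Several ideas come from work on matching. Summing over donors instead of recipients is the device of Abadie and Imbens [1]. That a donor's total weight estimates the odds of missingness was shown by Lin, Ding and Han [5] for nearest neighbors and by Lin and Han [6] for other smoothers, including kernels. Our Lemma A.2 is a version of that fact. The closest work on the bias of an unadjusted estimator is that of Viel, Truquet and Yamane [13]. Extending [1], they show for nearest neighbors that the first-order bias cancels by symmetry, apart from a negligible boundary effect. The Efron–Stein inequality is a familiar tool for such statistics; see Devroye, Györfi, Lugosi and Walk [4]. Our passage from estimating functions to empirical likelihood follows [7, 9].

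We do not prove the theorem literally as printed, because in that form it is false. It fails for some heavy-tailed covariates, for the high-order kernels proposed in [14], and for some estimating functions that are discontinuous in the covariate. We add one condition for each of these failures. In particular, we take a second-order kernel, which is the only case treated in the proof in [14], and a covariate density bounded away from zero on its support, as in [1, 6, 8, 13].

Sections 2 and 3 define the imputation and the estimator. Section 4 states the results, and Section 5 gives the counterexamples. The conditions and the proofs are in the Appendix.

**2. Nonparametric imputation.** Let $(X_i,Y_i,\delta_i)$, $i=1,\ldots,n$, be independent copies of $(X,Y,\delta)$, and put $Z_i=(X_i,Y_i)$. The vector $X_i\in\mathbb R^d$ is always recorded, while $Y_i$ is recorded only if $\delta_i=1$. The data are missing at random:
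$$P(\delta=1\mid X,Y)=p(X).$$
The true parameter $\theta_0$ solves $Eg(Z,\theta)=0$, where $g$ takes values in $\mathbb R^r$.

For a kernel $W$ and a bandwidth $h$, define
$$w_{ij}=(1-\delta_i)\frac{\delta_jW\{(X_j-X_i)/h\}}{\sum_l\delta_lW\{(X_l-X_i)/h\}},\tag{1}$$
with $0/0=0$ throughout. Each unit with $\delta_i=0$ is a *recipient*. It receives $\kappa$ values $\tilde Y_{i1},\ldots,\tilde Y_{i\kappa}$, each taken from *donor* $j$ with probability $w_{ij}$. All draws are independent given the data. For any function $\psi(x,y)$, write
$$\tilde\psi_i=\delta_i\psi(Z_i)+\frac{1-\delta_i}{\kappa}\sum_{\nu=1}^\kappa\psi(X_i,\tilde Y_{i\nu}),\qquad
\hat\psi_i=\delta_i\psi(Z_i)+\sum_jw_{ij}\psi(X_i,Y_j).\tag{2}$$
If a recipient has no donor, set $\tilde\psi_i=0$. Then $\hat\psi_i$ is the conditional mean of $\tilde\psi_i$ given the data. The choice $\psi=g(\cdot,\theta)$ gives the imputed estimating function $\tilde g_i(\theta)$ of [14].

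**3. Empirical likelihood.** Let $-\ell_n(\theta)$ be the maximum of $\sum_i\log(np_i)$ over probability vectors $(p_i)$ with $\sum_ip_i\tilde g_i(\theta)=0$. Suppose that $t=t(\theta)$ solves
$$\frac1n\sum_i\frac{\tilde g_i(\theta)}{1+t^\tau\tilde g_i(\theta)}=0\tag{3}$$
with all denominators positive, where $\tau$ denotes transposition. The weights $p_i=n^{-1}\{1+t^\tau\tilde g_i(\theta)\}^{-1}$ are then feasible, and they are optimal by Jensen's inequality. Hence
$$\ell_n(\theta)=\sum_i\log\{1+t^\tau\tilde g_i(\theta)\}.$$
The likelihood equations consist of (3) and
$$\frac1n\sum_i\frac{\{\partial\tilde g_i(\theta)/\partial\theta\}^\tau t}{1+t^\tau\tilde g_i(\theta)}=0.\tag{4}$$

**4. Main results.** Write $g=g(Z,\theta_0)$, $m(x)=E(g\mid X=x)$ and $G=E\{\partial g(Z,\theta_0)/\partial\theta\}$. Define
$$\Gamma=E\{p^{-1}(X)\operatorname{Var}(g\mid X)+m(X)m^\tau(X)\},$$
$$\tilde\Gamma=E\{p(X)\operatorname{Var}(g\mid X)+m(X)m^\tau(X)\},$$
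and $V=(G^\tau\tilde\Gamma^{-1}G)^{-1}$.

The theorems are numbered as in [14]. Each assumes conditions C1–C8 of the Appendix, of which C1–C5 are those of [14]. Limits are taken as $n\to\infty$ and $\kappa\to\infty$, with no relation between the two rates.

THEOREM 1. *For every $C_0>0$, the probability that* (3) *and* (4) *have a solution with $\|\theta-\theta_0\|<C_0n^{-1/3}$ tends to one.*

Let $\hat\theta_n$ be any such solution. The main theorem is the following.

THEOREM 2. *We have*
$$\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{\mathcal L}N(0,\Sigma),\qquad \Sigma=VG^\tau\tilde\Gamma^{-1}\Gamma\tilde\Gamma^{-1}GV.$$

The same expansion gives the limit of the likelihood ratio.

THEOREM 3. *If $Q\sim N(0,I_r)$ and $\Omega=\Gamma^{1/2}\tilde\Gamma^{-1}GVG^\tau\tilde\Gamma^{-1}\Gamma^{1/2}$, then*
$$2\ell_n(\theta_0)-2\ell_n(\hat\theta_n)\xrightarrow{\mathcal L}Q^\tau\Omega Q.$$

The proof concerns two quantities attached to donor $j$, its total weight and its total displacement:
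$$K_j=\sum_iw_{ij},\qquad U_j=\sum_iw_{ij}(X_i-X_j).$$
We show that $1+K_j$ is close to $1/p(X_j)$ and that the displacements contribute $o_p(\sqrt n)$. Thus imputation acts on the residuals as inverse probability weighting, which explains the form of $\Gamma$.

The next section shows that none of C6, C7 and C8 can simply be deleted. We do not claim that each of their clauses is necessary. For instance, unbounded covariates with light tails are not covered here; see Viel [12] for nearest neighbor matching on unbounded supports. The bootstrap theorem of [14] is also outside the scope of this paper.

**5. Counterexamples.** Each example satisfies C1–C5 and two of the three added conditions, yet the conclusion of Theorem 2 fails. In each, $g$ and $\theta$ are scalar and the likelihood equations reduce to $\sum_i\tilde g_i(\theta)=0$. The proofs of the theorems do not use this section.

5.1. *Heavy tails.* Let $X=10J+2Y+\xi$, where $J$, $Y$ and $\xi$ are independent. Here $P(J=k)=\pi_k\propto k^{-3/2}$ for $k\ge1$, $Y$ is Bernoulli$(1/2)$, and $\xi$ has an infinitely differentiable density supported in $[0,1]$. Let $p=1$ on the intervals $[10k,10k+1]$ and $p=1/2$ on the intervals $[10k+2,10k+3]$, so that every missing value equals 1. Take $g=y-\theta$, the Gaussian kernel and $h=n^{-1/3}$. Both $p$ and $m$ have smooth periodic versions, and only C6 fails.

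Let $T$ count the values of $k$ for which exactly two units have $J=k$, one a recipient and the other with $Y=0$. For $n^{2/3}\le k\le2n^{2/3}$, this event has probability
$$n(n-1)\pi_k^2(1-\pi_k)^{n-2}/8\ge c>0.$$
Deleting a unit changes $T$ by at most 1, so $\operatorname{Var}T\le n$ by Proposition A.1. Hence $T/\sqrt n\to\infty$ in probability.

Each of these $T$ recipients is within distance 3 of its partner and at distance at least 7 from all other units. Each of its imputed values is therefore 0, except with probability at most $ne^{-20/h^2}$. No imputed value exceeds the value it replaces, so
$$\hat\theta_n\le n^{-1}\sum_iY_i-T/n+o_p(n^{-1}).$$
Thus $\sqrt n(\hat\theta_n-\theta_0)\to-\infty$ in probability.

5.2. *High-order kernels.* Let $X$ be uniform on $[-1,1]$, $Y=X^2$, $p=1/2$, $g=y-\theta$ and $h=n^{-1/6}$. Take the fourth-order kernel
$$W(s)=\tfrac7{12}I(|s|\le1)-\tfrac1{12}I(1<|s|\le2).$$
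Only C7 fails. The weights (1) are no longer probabilities, and [14] proposes to discard the negative ones and rescale. With probability tending to one all denominators are positive, and this amounts to using the uniform kernel on $[-1,1]$. Alternatively, one could keep the signed weights and use $\hat g_i$ in place of $\tilde g_i$. We show that both versions fail.

Let $L$ be either kernel, and put
$$b(x)=\int_{-1}^1(u^2-x^2)L\Big(\frac{u-x}h\Big)du\Big/\int_{-1}^1L\Big(\frac{u-x}h\Big)du.$$
For small $h$ the denominator is at least $h/2$. Apply Bernstein's inequality, given $X_i$, to the numerator and denominator of $\sum_jw_{ij}(Y_j-Y_i)$. By a union bound, this sum equals $b(X_i)+O_p\{(h\log n/n)^{1/2}\}$ uniformly over recipients. Hence
$$\hat\theta_n-\theta_0=\tfrac12Eb(X)+O_p(n^{-1/2}).$$
Write $L_0(t)=\int_{-\infty}^tL(s)\,ds$ and $L_1(t)=\int_t^\infty sL(s)\,ds$. Substituting $x=\pm(1-ht)$ near the endpoints gives
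$$Eb(X)=h^2\Big\{\int s^2L(s)\,ds-2\int_0^2\frac{L_1(t)}{L_0(t)}\,dt\Big\}+O(h^3).$$

For the uniform kernel, the expression in braces is $1/3-1/2<0$. For $L=W$ its first term vanishes and $\int_0^2L_1=0$. Moreover, with $t_0=2/\sqrt7$, the functions $L_1(t)$ and $L_0(t_0)-L_0(t)$ have the same sign on $(0,2)$. Therefore
$$\int_0^2L_1/L_0=\int_0^2L_1\{1/L_0-1/L_0(t_0)\}>0.$$
Since $\sqrt nh^2\to\infty$, both versions have $\sqrt n(\hat\theta_n-\theta_0)\to-\infty$ in probability.

5.3. *Discontinuous estimating functions.* Let $X=Y$ be uniform on $[-1,1]$, $p=1/2$ and $g=y-\theta\{1+I(x\ne y)\}$. Use the Gaussian kernel with $h=n^{-1/3}$. Only C8 fails. Here $\theta_0=0$, $G=-1$ and $\Sigma=1/3$. Imputed pairs lie off the diagonal almost surely, so
$$\hat\theta_n=\sum_i\tilde g_i(0)\Big/\sum_i(2-\delta_i).$$
Lemma A.4, applied to the estimating function $y-\theta$, shows that the asymptotic variance is $(2/3)^2\Sigma$.

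## APPENDIX

Let $f$ be the density of $X$. The first five conditions restate those of [14].

C1: For some $q\ge2$ with $2q>d$, the functions $p$, $f$ and $m$ have bounded derivatives up to order $q$. Also $\inf p>0$.

C2: The root $\theta_0$ is unique, $E\|g(Z,\theta_0)\|^4<\infty$, and the $q$th-order derivatives of $g(x,y,\theta_0)$ in $x$ are bounded.

C3: Near $\theta_0$, the function $g$ is twice continuously differentiable in $\theta$. There $\|g\|^3$, $\|\partial g/\partial\theta\|$ and $\|\partial^2g/\partial\theta\,\partial\theta^\tau\|$ have a common integrable envelope $M$.

C4: $\Gamma$ and $\tilde\Gamma$ are positive definite, and $G$ has full column rank.

C5: $W$ is a kernel of order $q$, $nh^d\to\infty$ and $\sqrt nh^q\to0$.

We add three conditions. Here and below, $c$ and $C$ are positive constants that do not depend on $n$ or $\kappa$ and may change from line to line.

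C6: The support $\mathcal X$ of $X$ is compact and convex, and $f$ is bounded away from zero on it. The other conditions are required only for $x\in\mathcal X$.

C7: The imputation is well defined. That is, $W\ge0$, which forces $q=2$ and $d\le3$, and with probability tending to one every recipient has a donor. The kernel is bounded, is bounded away from zero near the origin, and is even if $d=3$. Finally, either $nh^d/\log n\to\infty$, or
$$W(s)\le Ce^{-c\|s\|}W(t)\quad\text{whenever }\|t\|\le c(1+\|s\|).\tag{A.1}$$

C8: The derivative $\partial g(x,y,\theta_0)/\partial\theta$ is continuous in $x$, the envelope $M$ can be chosen to depend on $y$ alone, and $E\{\|\partial g(Z,\theta_0)/\partial x\|^2\mid X\}$ is bounded.

Inequality (A.1) holds for the Gaussian kernel used in [14]. It also holds for every compactly supported kernel with the two boundedness properties in C7. For these kernels no logarithmic factor is added to C5. The requirement that donors exist is presupposed by the definition of the estimator, and is automatic if $W>0$ everywhere.

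Let $D$ be the diameter of $\mathcal X$, and put
$$\lambda=nh^d,\qquad\eta=pf,\qquad\zeta=(1-p)f,\qquad\rho=(1-p)/p,$$
with $\eta=\zeta=0$ outside $\mathcal X$. We take $n$ large throughout. Convexity gives
$$P(\delta=1,\|X-x\|\le a)\ge ca^d\qquad(x\in\mathcal X,\ 0<a\le D),\tag{A.2}$$
$$\int\{|\eta(x+v)-\eta(x)|+|\zeta(x+v)-\zeta(x)|\}\,dx\le C\|v\|.\tag{A.3}$$
For (A.2), the ball contains $x+(a/D)(\mathcal X-x)\subset\mathcal X$. For (A.3), both functions are bounded and Lipschitz on $\mathcal X$, and each line parallel to $v$ meets $\mathcal X$ in an interval.

We use the Efron–Stein inequality in the following form ([2], Theorem 3.1, applied to each coordinate).

PROPOSITION A.1. *Let $B,B^{(1)},\ldots,B^{(n)}$ be square integrable functions of $n$ independent random elements, where $B^{(k)}$ does not depend on the $k$th. Then*
$$E\|B-EB\|^2\le\sum_kE\|B-B^{(k)}\|^2.$$

The first lemma is the bound on a single weight.

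LEMMA A.1. *Let $S$ be a sum of at least $n-3$ independent terms, each distributed as $\delta W\{(X-x)/h\}$ for some center $x\in\mathcal X$. The centers may differ. Then, for $\|s\|\le D/h$,*
$$\Big[E\Big\{\frac{W(s)}{W(s)+S}\Big\}^4\Big]^{1/4}\le\frac{H(s)}\lambda,\qquad H(s):=C\{W(s)+(1+\|s\|)^{-d-3}\}.$$

PROOF. For $1\le R\le1+D/h$, count the terms with $\delta=1$ and $\|X-x\|\le chR$, where $c$ is small. By (A.2) and Chernoff's bound, the count is at least $c'\lambda R^d$ outside an event of probability at most $\exp(-c'\lambda R^d)$, for some $c'>0$. On the exceptional event we bound the ratio by 1.

If (A.1) holds, take $R=1+\|s\|$. Outside the exceptional event the ratio is at most $Ce^{-c\|s\|}/\lambda$. If instead $\lambda/\log n\to\infty$, take $R=1$, which gives the bound $CW(s)/\lambda$.

In both cases the fourth root of the exceptional probability is at most $C\lambda^{-1}(1+\|s\|)^{-d-3}$. In the second case this holds because it is smaller than every power of $1/n$, while $\lambda\le n$ and $\|s\|\le Dn^{1/d}$. □

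Note that $H$ is bounded and $\int(1+\|s\|^2)H(s)\,ds<\infty$. Let $\chi(x,z)\ge0$, with $\chi=0$ for $x\notin\mathcal X$. Conditioning on units $i$ and $j$, applying the lemma and substituting $X_i=X_j-hs$, we obtain
$$E\sum_jw_{ij}^k\,\chi(X_i,Z_j)\le C\lambda^{1-k}\int H(s)\,E\chi(X-hs,Z)\,ds,\qquad k=1,2.\tag{A.4}$$

LEMMA A.2. *The quantity $E[\{K_1-\delta_1\rho(X_1)\}^2\mid X_1=u]$ is bounded uniformly in $n$ and $u\in\mathcal X$. It tends to zero at every interior point $u$.*

PROOF. Since $K_1=0$ when $\delta_1=0$, we condition on $\delta_1=1$ and $X_1=u$. By exchangeability,
$$EK_1=\frac{n-1}n\int\zeta(u-hs)\,E(\lambda w_{21})\,ds,$$
$$EK_1^2=\frac{(n-1)(n-2)}{n^2}\iint\zeta(u-hs)\zeta(u-ht)\,E(\lambda w_{21}\cdot\lambda w_{31})\,ds\,dt+O(\lambda^{-1}).$$
Inside the integrals, unit 2 is a recipient at $u-hs$ and, in the second line, unit 3 is a recipient at $u-ht$. Lemma A.1 gives the $O(\lambda^{-1})$ bound for the diagonal terms. It also bounds the integrands by $CH(s)$ and $CH(s)H(t)$, which proves the first claim.

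Fix an interior point $u$, and fix $s$ and $t$. After division by $\lambda$, the denominator of either weight has mean tending to $\eta(u)$ and variance $O(\lambda^{-1})$. Thus $\lambda w_{21}\to W(s)/\eta(u)$ and $\lambda w_{31}\to W(t)/\eta(u)$ in probability. The fourth moments are bounded, so the convergence holds in mean square. Since $\zeta/\eta=\rho$, dominated convergence gives $EK_1\to\rho(u)$ and $EK_1^2\to\rho^2(u)$. □

LEMMA A.3. *We have $E\|U_1\|^2\to0$. For every bounded measurable matrix function $\alpha$,*
$$B:=\sum_j\alpha(X_j)U_j=o_p(\sqrt n).$$

PROOF. We begin with the variance. Let $B^{(1)}$ and $w'_{ij}$ be computed without unit 1. For $i,j\ne1$ we have the identity $w'_{ij}-w_{ij}=w_{i1}w'_{ij}$. Hence $\|U_1\|$ and $\|B-B^{(1)}\|$ are both at most $CN$, where
$$N=\sum_j(w_{1j}+w_{j1})\|X_1-X_j\|+\sum_{i,j\ne1}w_{i1}w'_{ij}\|X_i-X_j\|\le D(1+2K_1).$$
The first sum has mean $O(h)$ by (A.4). Given units $1$, $i$ and $j$, Lemma A.1 and the Cauchy–Schwarz inequality bound the mean of $w_{i1}w'_{ij}$ by
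$$\lambda^{-2}H\{(X_1-X_i)/h\}\,H\{(X_j-X_i)/h\}.$$
So the second sum also has mean $O(h)$, and $N\to0$ in probability. By Lemma A.2, $K_1$ converges in mean square, so $N^2$ is uniformly integrable. Therefore $EN^2\to0$. This proves the first claim, and Proposition A.1 gives $E\|B-EB\|^2=o(n)$.

It remains to show that $EB=o(\sqrt n)$. For $x\in\mathcal X$, let
$$\phi(x,s)=\lambda E\Big\{\frac{W(s)}{W(s)+S_x}\Big\},$$
where $S_x$ is a sum of $n-2$ terms as in Lemma A.1, all with center $x$. Set $\phi(x,s)=0$ for $x\notin\mathcal X$. Placing the donor at $u$ and the recipient at $u-hs$ gives
$$EB=-(n-1)h\int_{\mathcal X}\eta(u)\alpha(u)\int_{\|s\|\le D/h}s\,\zeta(u-hs)\,\phi(u-hs,s)\,ds\,du.\tag{A.5}$$

To compare $\phi(x,s)$ with $\phi(u,s)$ for $x,u\in\mathcal X$, we move the centers from $x$ to $u$ one at a time, as in Lindeberg's method. At a given step, let $S$ be the sum of the other $n-3$ terms. With $a=W(s)$ and $b=W(t)$,
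$$0\le\frac a{a+S}-\frac a{a+b+S}\le\frac a{a+S}\cdot\frac b{b+S}.$$
By Lemma A.1, the mean $\gamma(t)$ of this difference is at most $\lambda^{-2}H(s)H(t)$ for $\|t\|\le D/h$. Adding to $S$ a term with center $x$ lowers $E\{a/(a+S)\}$ by exactly $h^d\int\gamma(t)\eta(x+ht)\,dt$, and likewise for $u$. Summing over the steps gives
$$|\phi(x,s)-\phi(u,s)|\le H(s)\int H(t)\,|\eta(x+ht)-\eta(u+ht)|\,dt.$$
Together with (A.3) and $\phi(u,s)\le H(s)$, this yields
$$\int_{\mathcal X}|\zeta(u-hs)\phi(u-hs,s)-\zeta(u)\phi(u,s)|\,du\le Ch\|s\|H(s).$$
We may therefore replace $u-hs$ by $u$ in (A.5), with error $O(nh^2)=o(\sqrt n)$. If $W$ is even, the new inner integrand is odd in $s$, and the proof is complete.

If $W$ is not even, then $d\le2$. In this case use
$$\Big|\frac a{a+S_u}-\frac a{W(0)+S_u}\Big|\le C\,\frac a{a+S_u}\cdot\frac{W(0)}{W(0)+S_u}.$$
By Lemma A.1, $\phi(u,s)=W(s)\phi(u,0)/W(0)+O\{H(s)/\lambda\}$. Since $W$ has mean zero and finite second moments, the new inner integral is $O(h+\lambda^{-1})$. Finally, $nh/\lambda=h^{1-d}\le h^{-d/2}=o(\sqrt n)$. □

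LEMMA A.4. *With $\tilde g_i=\tilde g_i(\theta_0)$:*

(i) $n^{-1/2}\sum_i\tilde g_i\xrightarrow{\mathcal L}N(0,\Gamma)$;

(ii) $n^{-1}\sum_i\tilde g_i\tilde g_i^\tau\xrightarrow{p}\tilde\Gamma$;

(iii) $n^{-1}\sum_i\tilde M_i=O_p(1)$, $\ \max_i\tilde M_i=o_p(n)$ *and* $n^{-1}\sum_i\partial\tilde g_i(\theta_0)/\partial\theta\xrightarrow{p}G$.

PROOF. Given the data, the differences $\tilde g_i-\hat g_i$ are independent and centered. By (A.4),
$$E\|\tilde g_i-\hat g_i\|^2\le\kappa^{-1}E\sum_jw_{ij}M^{2/3}(Y_j)\le C/\kappa.\tag{A.6}$$
Hence $\sum_i(\tilde g_i-\hat g_i)=o_p(\sqrt n)$.

Let $\varepsilon_j$ and $A_j$ be the value and the $x$-derivative of $g(x,y,\theta_0)-m(x)$ at $Z_j$. By C1 and C8, $E(\|A_j\|^2\mid X_j)$ is bounded, and so is $\alpha(x):=E(A_j\mid X_j=x)$. On the event that every recipient has a donor, $\sum_jw_{ij}=1-\delta_i$, and Taylor's formula gives
$$\hat g_i=m(X_i)+\delta_i\varepsilon_i+\sum_jw_{ij}\varepsilon_j+\sum_jw_{ij}\{A_j(X_i-X_j)+O(\|X_i-X_j\|^2)\}.\tag{A.7}$$
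This event has probability tending to one, so we may work with the right-hand side.

(i) Summing (A.7) over $i$ gives
$$\begin{aligned}
\sum_i\hat g_i={}&\sum_j\Big\{m(X_j)+\frac{\delta_j\varepsilon_j}{p(X_j)}\Big\}\\
&+\sum_j\big[\{K_j-\delta_j\rho(X_j)\}\varepsilon_j+\{A_j-\alpha(X_j)\}U_j\big]\\
&+B+O\Big(\sum_{i,j}w_{ij}\|X_i-X_j\|^2\Big).
\end{aligned}$$
Given all the pairs $(X_i,\delta_i)$, the summands in the second line are independent and centered, because the data are missing at random. That line therefore has mean square at most
$$CnE\big[\{K_1-\delta_1\rho(X_1)\}^2E(\|\varepsilon_1\|^2\mid X_1)+\|U_1\|^2\big].$$
This is $o(n)$ by Lemmas A.2 and A.3 and dominated convergence. In the third line, $B=o_p(\sqrt n)$ by Lemma A.3, and the remainder is $O_p(nh^2)=o_p(\sqrt n)$ by (A.4). The first line is a sum of independent and identically distributed vectors with mean zero and covariance $\Gamma$. The central limit theorem gives (i).

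(ii) The first sum in (A.7) has mean square $E\sum_jw_{ij}^2\|\varepsilon_j\|^2=O(\lambda^{-1})$, by the same conditioning and (A.4). The second has mean square $O(h^2)$, by Jensen's inequality and (A.4). With (A.6), this shows that
$$n^{-1}\sum_i\|\tilde g_i-m(X_i)-\delta_i\varepsilon_i\|^2\xrightarrow{p}0.$$
The vectors $m(X_i)+\delta_i\varepsilon_i$ are independent and identically distributed with second moment matrix $\tilde\Gamma$. Now (ii) follows from the law of large numbers and the Cauchy–Schwarz inequality.

(iii) We truncate, as in Stone [11]. By (A.4),
$$E|\tilde\psi_i|\le CE\Psi(Y)\quad\text{whenever }|\psi(x,y)|\le\Psi(y).\tag{A.8}$$
This gives the first assertion. For every $L>0$ it also gives $E\max_i\tilde M_i\le L+CnE(M-L)_+$, which implies the second.

Let $\psi$ be an entry of $\partial g(\cdot,\theta_0)/\partial\theta$. Truncation at $\pm L$ changes $\psi$ by at most $(M-L)_+$, so by (A.8) we may assume that $\psi$ is bounded. As in (A.6), we may then replace $\tilde\psi_i$ by $\hat\psi_i$. By (A.4), continuity in $x$ and dominated convergence, we may also replace $\psi(X_i,Y_j)$ by $\psi(Z_j)$ in (2). Lemma A.2 now gives
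$$\frac1n\sum_i\tilde\psi_i=\frac1n\sum_j(\delta_j+K_j)\psi(Z_j)+o_p(1)=\frac1n\sum_j\frac{\delta_j\psi(Z_j)}{p(X_j)}+o_p(1)\xrightarrow{p}E\psi(Z).\qquad\square$$

PROOF OF THEOREM 1. Put $\bar g(\theta)=n^{-1}\sum_i\tilde g_i(\theta)$. All statements below hold with probability tending to one, uniformly on the ball $\|\theta-\theta_0\|\le C_0n^{-1/3}$.

Both $\|\tilde g_i(\theta)\|^3$ and the norms of the first two derivatives of $\tilde g_i(\theta)$ are at most $\tilde M_i$. Lemma A.4 and the mean value theorem therefore give
$$\max_i\|\tilde g_i(\theta)\|=o_p(n^{1/3}),\qquad\frac{\partial\bar g(\theta)}{\partial\theta}=G+o_p(1),\qquad\frac1n\sum_i\tilde g_i(\theta)\tilde g_i^\tau(\theta)=\tilde\Gamma+o_p(1).\tag{A.9}$$
For the last relation, note that the matrix differs from its value at $\theta_0$ by $o_p(n^{1/3})O_p(n^{-1/3})$. In particular,
$$\bar g(\theta)=\bar g(\theta_0)+\{G+o_p(1)\}(\theta-\theta_0),\qquad\|\bar g(\theta)\|\le Cn^{-1/3}.\tag{A.10}$$

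Fix $C_1>0$. For $\|t\|\le C_1n^{-1/3}$ we have $\max_i|t^\tau\tilde g_i(\theta)|=o_p(1)$, and so
$$\frac1n\sum_i\log\{1+t^\tau\tilde g_i(\theta)\}=t^\tau\bar g(\theta)-\tfrac12t^\tau\{\tilde\Gamma+o_p(1)\}t.$$
The left-hand side is strictly concave on its domain and vanishes at $t=0$. If $C_1$ is large, it is negative on the sphere $\|t\|=C_1n^{-1/3}$. Its maximizer $t(\theta)$ thus lies inside that sphere and is the unique solution of (3) with positive denominators. It is continuously differentiable by the implicit function theorem. Expanding (3) gives
$$t(\theta)=\{\tilde\Gamma^{-1}+o_p(1)\}\bar g(\theta),\qquad2\ell_n(\theta)=n\bar g^\tau(\theta)\{\tilde\Gamma^{-1}+o_p(1)\}\bar g(\theta).\tag{A.11}$$

Hence $\ell_n(\theta_0)=O_p(1)$. On the boundary of the $\theta$-ball, (A.10) and C4 give $\ell_n(\theta)\ge cn^{1/3}$. So $\ell_n$ has a minimum in the interior. By (3), the gradient of $\ell_n/n$ is the left-hand side of (4), and this minimizer solves both equations. □

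PROOF OF THEOREM 2. By (A.9) and $n^{-1}\sum_i\tilde M_i=O_p(1)$, equation (4) reads $\{G+o_p(1)\}^\tau t(\hat\theta_n)=0$. Substituting (A.11) and (A.10), we obtain
$$\{G^\tau\tilde\Gamma^{-1}+o_p(1)\}\bar g(\theta_0)+\{V^{-1}+o_p(1)\}(\hat\theta_n-\theta_0)=0.$$
Consequently,
$$\sqrt n(\hat\theta_n-\theta_0)=-VG^\tau\tilde\Gamma^{-1}\sqrt n\,\bar g(\theta_0)+o_p(1),\tag{A.12}$$
and Lemma A.4(i) completes the proof. □

PROOF OF THEOREM 3. By (A.10) and (A.12),
$$\bar g(\hat\theta_n)=(I_r-GVG^\tau\tilde\Gamma^{-1})\bar g(\theta_0)+o_p(n^{-1/2}).$$
Using (A.11) at $\theta_0$ and at $\hat\theta_n$ gives
$$2\ell_n(\theta_0)-2\ell_n(\hat\theta_n)=n\bar g^\tau(\theta_0)\tilde\Gamma^{-1}GVG^\tau\tilde\Gamma^{-1}\bar g(\theta_0)+o_p(1).$$
By Lemma A.4(i), this converges in law to $Q^\tau\Omega Q$. □

## REFERENCES

[1] Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. *Econometrica* **74** 235–267.

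[2] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford Univ. Press, Oxford.

[3] Cheng, P. E. (1994). Nonparametric estimation of mean functionals with data missing at random. *J. Amer. Statist. Assoc.* **89** 81–87.

[4] Devroye, L., Györfi, L., Lugosi, G. and Walk, H. (2018). A nearest neighbor estimate of the residual variance. *Electron. J. Stat.* **12** 1752–1778.

[5] Lin, Z., Ding, P. and Han, F. (2023). Estimation based on nearest neighbor matching: From density ratio to average treatment effect. *Econometrica* **91** 2187–2217.

[6] Lin, Z. and Han, F. (2022). On regression-adjusted imputation estimators of the average treatment effect. arXiv:2212.05424.

[7] Owen, A. (1990). Empirical likelihood ratio confidence regions. *Ann. Statist.* **18** 90–120.

[8] Portier, F., Truquet, L. and Yamane, I. (2023). Nearest neighbor sampling for covariate shift adaptation. arXiv:2312.09969.

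[9] Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. *Ann. Statist.* **22** 300–325.

[10] Schenker, N. and Welsh, A. H. (1988). Asymptotic results for multiple imputation. *Ann. Statist.* **16** 1550–1566.

[11] Stone, C. J. (1977). Consistent nonparametric regression. *Ann. Statist.* **5** 595–620.

[12] Viel, S. (2026). Nearest-neighbour matching on unbounded supports and covariate shift transfer. arXiv:2605.16027.

[13] Viel, S., Truquet, L. and Yamane, I. (2025). Convergence rate for nearest neighbour matching: Geometry of the domain and higher-order regularity. arXiv:2504.21633.

[14] Wang, D. and Chen, S. X. (2009). Empirical likelihood for estimating equations with missing values. *Ann. Statist.* **37** 490–517. arXiv:0903.0726.

[15] Wang, Q. and Rao, J. N. K. (2002). Empirical likelihood-based inference under imputation for missing response data. *Ann. Statist.* **30** 896–924.
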